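# Core Stability in Approval-Based Apportionment via Equal Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In approval-based apportionment, voters approve sets of parties, and a party may win any number of seats. Brill, Gölz, Peters, Schmidt-Kraepelin, and Wilker proved that Proportional Approval Voting (PAV) always selects a core-stable committee in this setting. We simplify the proof. Every voter splits one dollar equally among the seats she approves, and we apply this one payment rule both to the winning committee with an extra seat and to the deviating committee. The theorem then follows from the fact that seats receive what voters spend. The argument covers every tiebreaking rule and the Droop quota, and it also yields a core-stable committee in polynomial time.

## 1 Introduction

Proportional representation asks that every group of voters have an influence on a legislature that matches its size. *Core stability* (Aziz et al., 2017) is a demanding form of this principle. It requires that no group can take its share of the seats and fill them in a way that all of its members prefer.

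Brill et al. (2020) studied this requirement in *party-approval elections*, where ballots are sets of parties and the outcome assigns a number of seats to each party. Their main result is that PAV, a rule due to Thiele (1895), is core stable in every such election. This note gives a simpler proof of that result.

### 1.1 Related Work

The proof of Brill et al. (2020, Theorem 3.1) adapts an exchange argument of Aziz et al. (2017). It works with two quantities, the gain from adding a seat and the loss from deleting one. A double sum of gains over the deviating committee produces a party to add. A double sum of losses over the enlarged committee produces a party to delete. Comparing the resulting scores gives a contradiction.

The shortest recent treatment we know is that of Casey (2026, Lemma 7 and Proposition 2), which uses the same two double sums. It is organized around *bounded PAV improvement*, the condition that an extra seat raises the score by less than $n/k$. Gölz and Yaghoubizade (2026) show that this condition is equivalent to Lindahl priceability in party-approval elections.

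Two further approaches concern elections over individual candidates. Peters (2025, Theorem 4.1), for committees of size at most seven, sums the effect of all swaps and estimates the resulting expression separately for members and nonmembers of the coalition. Becker, Greger, and Peters (2026) prove that the core is nonempty for all committee sizes, using a more elaborate objective defined on payment systems.

Giving each voter a dollar is also an established idea. It underlies priceability (Peters and Skowron, 2020), and Casey (2026) describes PAV through uniform payments. The link between equal sharing and harmonic numbers is the one behind the potential function of Rosenthal (1973).

### 1.2 Contributions

We show that the two computations in the existing proofs can be replaced by a single payment rule. Those proofs evaluate a deviation $T$ through marginal gains at the winning committee $W$. We instead let the coalition pay for $T$ exactly as voters pay for any other committee. As a result, the proof has no formula for marginal gains, no double sum to manipulate, no choice of parties to swap, and no case distinction. Its only fact about harmonic numbers is $H_u-H_{u-1}=1/u$.

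This is a simplification of the known exchange argument, and the underlying mechanism is not new. The bound $n/(k+1)$ on the value of an extra seat comes from the works above, and the shares we assign within $T$ occur as an intermediate term in the estimate of Brill et al. The proof below relies on no earlier result.

## 2 The Model

A *party-approval election* consists of voters $N=\{1,\dots,n\}$, a finite nonempty set $P$ of parties, a ballot $A_i\subseteq P$ for each voter $i$, and a committee size $k\ge 1$.

A *committee* $X$ is a finite multiset of parties. Its $|X|$ elements, counted with multiplicity, are its *seats*. A voter approves a seat if she approves its party, and $u_i(X)$ is the number of seats of $X$ that voter $i$ approves. We write $X+p$ for $X$ together with one new seat of party $p$.

**Definition 2.1.** A committee $W$ of size $k$ is *core stable* if there are no nonempty $S\subseteq N$ and committee $T$ with $|T|\le\lfloor k|S|/n\rfloor$ such that $u_i(T)>u_i(W)$ for all $i\in S$. The *core* is the set of these committees $W$.

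**Definition 2.2.** Let $H_u=1+\frac12+\dots+\frac1u$, with $H_0=0$. The *score* of a committee $X$ is $\sum_{i\in N}H_{u_i(X)}$. A *PAV committee* is a committee of size $k$ whose score is largest among all committees of size $k$.

## 3 Proving Core Stability via Equal Sharing

### 3.1 Preliminaries

Give every voter one dollar. Faced with a committee, she splits the dollar equally among the seats she approves, and keeps it if there are none. The *income* of a seat is the total amount it receives.

A voter who approves $u\ge1$ seats pays each of them $1/u=H_u-H_{u-1}$. This is exactly what her term in the score loses when one of those seats is deleted. Therefore:

$$\text{Deleting a seat lowers the score by the income of that seat.}\tag{$*$}$$

### 3.2 Every PAV Committee Is in the Core

**Theorem 3.1** (Brill et al., 2020). *In every party-approval election, every PAV committee is core stable. In particular, the core is nonempty.*

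*Proof.* Let $W$ be a PAV committee and let $p$ be any party. Deleting one seat from $W+p$ leaves a committee of size $k$, and no such committee scores more than $W$. By $(*)$, the new seat therefore has the lowest income in $W+p$. Since $k+1$ seats share at most $n$ dollars, its income is at most $n/(k+1)$.

Now suppose that every voter $i$ in a nonempty group $S$ has $u_i(T)>u_i(W)$. Each of these voters spends her whole dollar on $T$. She also has $u_i(T)\ge u_i(W+p)$, so she pays a seat of party $p$ in $T$ no more than she pays the new seat in $W+p$. Thus no seat of $T$ receives more than $n/(k+1)$ from $S$, and

$$|S|\le |T|\cdot\frac{n}{k+1}.\tag{1}$$

Hence $|T|>k|S|/n$, so $W$ is core stable. A PAV committee exists because there are finitely many committees of size $k$. ∎

**Remark 3.1.** Inequality (1) is core stability for the Droop quota, a strengthening that Brill et al. also note. The constant is optimal. If $k+1$ voters each approve a different single party, then any committee of size $k$ leaves some voter unrepresented. That voter and one seat of her party give equality in (1).

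**Remark 3.2.** The proof compares $W$ only with committees that differ from it in one seat, so it applies to every local optimum of the score. The party-approval assumption is used only to form $W+p$ when $p$ already holds a seat. In elections over individual candidates, the proof therefore rules out deviations disjoint from $W$, as does that of Brill et al.

## 4 Computational Aspects

Maximizing the score is NP-hard, but local search in the style of Aziz et al. (2018) finds a core-stable committee efficiently (Brill et al., 2020, Theorem 5.2; see also Casey, 2026). Equal sharing gives a short proof of this as well. As in Brill et al., $k$ is encoded in unary.

**Theorem 4.1** (Brill et al., 2020). *A core-stable committee of a party-approval election can be found in polynomial time.*

*Proof.* Start with any committee $W$ of size $k$. While there is a party $p$ whose new seat in $W+p$ has income at least $n/k$, add that seat and then delete a seat of lowest income from $W+p$.

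The deleted seat has income at most $n/(k+1)$. By $(*)$, each round therefore raises the score by at least

$$\frac nk-\frac n{k+1}=\frac{n}{k(k+1)}.$$

Scores of committees of size $k$ lie between $0$ and $nH_k$, so there are at most $k(k+1)H_k$ rounds. Each round takes polynomial time, since an income is a sum of at most $n$ unit fractions with denominators at most $k+1$.

At termination, the new seat in $W+p$ has income below $n/k$ for every party $p$. Let $S$ be a nonempty group whose members all strictly prefer $T$ to $W$. As in the second paragraph of the proof of Theorem 3.1, the group spends $|S|>0$ dollars on $T$, and each seat of $T$ receives less than $n/k$ from it. Hence $|S|<|T|\,n/k$, and $W$ is core stable. ∎

## 5 Discussion

The proof explains why the harmonic score suits the core: it makes the marginal value of a seat equal to its income under equal sharing. Optimality then makes any extra seat a poorest one among $k+1$. A blocking coalition would pay some seat of its deviation at least $n/k$, and that seat would earn at least as much if it were added to the winning committee. No poorest seat among $k+1$ can earn that much.
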